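# The universal curve and nonrational forms of $\overline{\mathcal M}_{0,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassett, Tschinkel and Zhang proved that for every even $n\ge 6$ some Klein four-group $G\subset\mathfrak S_n$ satisfies $H^1(G,\operatorname{Pic}\overline{\mathcal M}_{0,n})=\mathbb Z/2$. This obstructs stable linearizability and retract rationality. We deduce their theorem from one short exact sequence, given by the degree on the fibres of the universal curve. The method also computes this cohomology group for every subgroup of $\mathfrak S_n$.

## 1. Introduction

The symmetric group $\mathfrak S_n$ acts on the moduli space $\overline{\mathcal M}_{0,n}$ of stable $n$-pointed rational curves by permuting the markings. We give a short proof of the following theorem, valid in every characteristic.

**Theorem 1** (Hassett–Tschinkel–Zhang [HTZ, Theorem 1]). *For every even $n\ge6$ there is a subgroup $G\cong C_2^2$ of $\mathfrak S_n$ such that:*

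* (a) *$H^1(G,\operatorname{Pic}\overline{\mathcal M}_{0,n})\cong\mathbb Z/2$;*
* (b) *for every subgroup of $\mathfrak S_n$ containing $G$, the action on $\overline{\mathcal M}_{0,n}$ is not stably linearizable;*
* (c) *over every field $F$ that has a Galois extension with group $G$, some form of $\overline{\mathcal M}_{0,n}$ is not retract rational.*

### Previous work

Florence and Reichstein [FR] used the same permutation groups to construct forms that are not retract rational. Their argument requires, in particular, a nonsplit quaternion algebra over $F$.

The substance of Theorem 1 is (a), from which (b) and (c) follow by standard obstructions. The only earlier proof of (a) for all even $n\ge 6$ that I know is in [HTZ, §5]. It works in a Kapranov basis of $\operatorname{Pic}\overline{\mathcal M}_{0,n}$. This basis singles out a marking and is not preserved by $G$. The proof splits off a permutation summand, applies inflation–restriction, and passes to a quotient module. It then controls the kernel by a case analysis and computes the remaining involution in a specially constructed basis.

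For an arbitrary subgroup, [HTZ, §2] shows that $H^1$ has order at most $2$. Computer experiments reported in [HTZ, §5] suggest that it vanishes for cyclic subgroups.

### What is new

We prove (a) by adding a marked point. The Picard group of $\overline{\mathcal M}_{0,n+1}$ has a basis permuted by all of $\mathfrak S_n$. For the group $G$ of Theorem 1 there is an exact sequence

$$0\to\operatorname{Pic}\overline{\mathcal M}_{0,n}\oplus(\text{permutation module})\to\operatorname{Pic}\overline{\mathcal M}_{0,n+1}\xrightarrow{\deg}\mathbb Z\to0 .$$

So the group in (a) is $\mathbb Z$ modulo the degrees of invariant classes, and these can be read off from the basis. All we use about $G$ is that its orbits have even size and that each of its elements fixes a marking.

Section 2 recalls the classical description of the boundary divisors, and Section 3 proves (a). Section 4 deduces (b) and (c), with a proof of the standard obstruction that [HTZ] quotes. No result of [HTZ] or [FR] is used.

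Section 5, which is not needed for Theorem 1, proves the following formula. To my knowledge it is new.

**Theorem 2.** *Let $n\ge4$ and let $G\subset\mathfrak S_n$ be any subgroup. If every $G$-orbit on $\{1,\dots,n\}$ has even size and every element of $G$ has a cycle of odd length, then $H^1(G,\operatorname{Pic}\overline{\mathcal M}_{0,n})\cong\mathbb Z/2$. Otherwise this group is zero. In particular, it is zero when $G$ is cyclic.*

Fixed points count as cycles of length one. A *permutation module* is a free abelian group with a finite basis permuted by $G$. Its $H^1$ vanishes by Shapiro's lemma.

## 2. Standard facts about the boundary

The facts in this section are due to Knudsen [Kn] and Keel [Ke]. Let $n\ge4$, write $[n]=\{1,\dots,n\}$ and $I^c=[n]\setminus I$, and put

$$X=\overline{\mathcal M}_{0,n},\qquad Y=\overline{\mathcal M}_{0,n+1}.$$

Both varieties are smooth and projective. The map $\pi:Y\to X$ that forgets the last point is the universal curve, and it is $\mathfrak S_n$-equivariant.

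**Boundary divisors.** The boundary divisors $B_I$ of $Y$ are indexed by the subsets $I\subset[n]$ with $2\le|I|\le n-1$. A general point of $B_I$ is a curve with two components, one of which carries exactly the markings in $I$. We have $gB_I=B_{gI}$ for $g\in\mathfrak S_n$.

The divisors $S_i=B_{[n]\setminus\{i\}}$ are the $n$ marked sections of $\pi$. We call the other $B_I$ *vertical*. They are indexed by

$$\mathcal V=\{I\subset[n]:2\le|I|\le n-2\}.$$

If $D_I=D_{I^c}$ is the boundary divisor of $X$ attached to $I\in\mathcal V$, then

$$\pi^*D_I=B_I+B_{I^c}.\tag{1}$$

The fibre over a general geometric point of $D_I$ has two components $C_I$ and $C_{I^c}$, carrying the markings in $I$ and $I^c$ respectively. The curve $C_I$ lies in $B_{I^c}$, meets $B_I$ transversally at the node, and misses the other vertical $B_J$. Together with (1), this gives, for $I,J\in\mathcal V$,

$$B_J\cdot C_I=\begin{cases}1&J=I,\\-1&J=I^c,\\0&\text{otherwise.}\end{cases}\tag{2}$$

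**Keel's presentation.** The group $\operatorname{Pic}Y$ is generated by the $B_I$, subject only to the relations that the sums

$$H_{ij}=\sum_{I\supseteq\{i,j\}}B_I\qquad(i\ne j\text{ in }[n])\tag{3}$$

all have the same class. We call this class $H$.

We recall why this holds over any field $k$. Placing the last marking at $\infty$ identifies the interior of $Y$ with the complement of the hyperplanes $x_i=x_j$ in $\mathbb P(k^n/k(1,\dots,1))$. This complement has trivial Picard group, and its units are generated by constants and the cross-ratios $(x_i-x_j)/(x_i-x_l)$. Such a cross-ratio has order $1$ along $B_I$ if $I\cap\{i,j,l\}=\{i,j\}$, order $-1$ if $I\cap\{i,j,l\}=\{i,l\}$, and order $0$ otherwise. Its divisor is therefore $H_{ij}-H_{il}$.

The same description applies to $X$, with $n-1$ in place of $n$. In particular, the $\mathfrak S_n$-module $\operatorname{Pic}X$ is generated by boundary divisors and does not depend on the ground field.

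## 3. Proof of Theorem 1(a)

**Proposition 3.** *Suppose that no element of $G\subset\mathfrak S_n$ maps a subset of $[n]$ onto its complement. Then $H^1(G,\operatorname{Pic}X)$ is $\mathbb Z/2$ if all $G$-orbits on $[n]$ have even size, and is zero otherwise.*

*Proof.* Let $\deg:\operatorname{Pic}Y\to\mathbb Z$ be the degree on the fibres of $\pi$, and let $K$ be its kernel. Sections have degree $1$ and vertical divisors have degree $0$. The sections occurring in $H_{ij}$ are the $S_l$ with $l\ne i,j$, so $\deg H=n-2$.

*The kernel.* Modulo the vertical $B_I$, the relation $H_{il}=H_{jl}$ reads $S_j=S_i$. So every class $y$ is congruent to $(\deg y)S_1$, and $K$ is generated by the vertical $B_I$.

Complementation permutes the $G$-orbits on $\mathcal V$, and by hypothesis it fixes none of them. Hence there is a $G$-stable set $\mathcal A\subset\mathcal V$ containing exactly one member of each pair $\{I,I^c\}$. Consider the $G$-equivariant map

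$$\operatorname{Pic}X\oplus\mathbb Z[\mathcal A]\to K,\qquad (x,(a_I))\mapsto\pi^*x+\sum_{I\in\mathcal A}a_IB_I .$$

It is surjective by (1). It is injective because intersecting with $C_I$ recovers $a_I$, by (2), and restricting $\pi^*x$ to a section recovers $x$. Since $\mathbb Z[\mathcal A]$ is a permutation module,

$$H^1(G,\operatorname{Pic}X)\cong H^1(G,K).$$

*Its cohomology.* Each relation $H_{ij}=H$ just eliminates the generator $B_{\{i,j\}}$, which occurs in no other of these relations. So $\operatorname{Pic}Y$ has the basis

$$H,\qquad S_1,\dots,S_n,\qquad B_I\quad(3\le|I|\le n-2).$$

This is Kapranov's basis [Ka]. It is permuted by $\mathfrak S_n$, so $H^1(G,\operatorname{Pic}Y)=0$. The exact sequence $0\to K\to\operatorname{Pic}Y\to\mathbb Z\to0$ now gives

$$H^1(G,K)\cong\mathbb Z/\deg\big((\operatorname{Pic}Y)^G\big).$$

The invariant classes are spanned by the orbit sums of basis elements. The nonzero degrees of these sums are $n-2$ and the sizes of the $G$-orbits on $[n]$. The orbit sizes add up to $n$, so these degrees generate $2\mathbb Z$ if all orbits have even size, and $\mathbb Z$ otherwise. ∎

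Now let $n\ge6$ be even, and put

$$\alpha=(1\,2),\quad \beta=(3\,4),\quad \gamma=(5\,6)\cdots(n-1\ \,n),\qquad G=\{1,\alpha\beta,\alpha\gamma,\beta\gamma\}\cong C_2^2 .$$

Every element of $G$ has a fixed point, so it cannot map a subset onto its complement. Every orbit has size $2$. Proposition 3 gives $H^1(G,\operatorname{Pic}X)\cong\mathbb Z/2$, which proves Theorem 1(a). ∎

The argument is unchanged if the $n/2$ transpositions are divided among $\alpha,\beta,\gamma$ in any other way, with each receiving at least one. This covers the family of Klein four-groups treated in [HTZ, §5].

## 4. The standard consequences: proof of (b) and (c)

An action on $X$ is *stably linearizable* if $X\times\mathbb P^e$, with trivial action on the second factor, is equivariantly birational to $\mathbb P(W)$ for some $e$ and some linear representation $W$.

An $F$-variety $Z$ is *retract rational* if there are dense open sets $U\subset Z$ and $V\subset\mathbb A^m_F$, and morphisms $s:U\to V$ and $r:V\to U$, with $rs=\mathrm{id}_U$. Over an infinite field, a stably rational variety is retract rational: if $Z\times\mathbb A^e$ is rational, use a general slice $Z\times\{a\}$ and the projection to $Z$.

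The next lemma is well known. We include a proof to show that it needs no assumption on the characteristic. The proof is the decomposition of the diagonal of Bloch and Srinivas [BS]; compare [CTP, §1]. It uses only the basic operations on Chow groups [Fu, Chapters 1–2].

**Lemma 4.** *Let $Z$ be a smooth, projective, geometrically integral, retract rational variety over an infinite field $F$. If $L/F$ is a finite Galois extension with group $G$, then $H^1(G,\operatorname{Pic}Z_L)=0$.*

*Proof.* Let $d=\dim Z$ and $E=F(Z)$, and let $\eta\in U(E)$ be the generic point. Choose $v\in V(F)$ and put $z=r(v)$. The rational map

$$t\mapsto r\big((1-t)v+t\,s(\eta)\big)$$

extends to a morphism $\mathbb P^1_E\to Z_E$ sending $0$ to $z$ and $1$ to $\eta$. Thus $z$ and $\eta$ are rationally equivalent on $Z_E$, the generic fibre of the first projection $p_1:Z\times Z\to Z$. Taking closures gives

$$[\Delta]=[Z\times z]+[\Gamma]\quad\text{in }\mathrm{CH}_d(Z\times Z),$$

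where $\Delta$ is the diagonal and $\Gamma$ is a cycle on $T\times Z$ for some closed subset $T\subsetneq Z$.

For $\ell\in\operatorname{Pic}Z_L$, extend this identity to $L$, intersect it with $p_2^*\ell$, and push forward by $p_1$. The diagonal gives $\ell$, and $Z\times z$ gives $0$. So the identity of $\operatorname{Pic}Z_L$ factors as

$$\operatorname{Pic}Z_L\xrightarrow{\ \ell\,\mapsto\,p_{1*}(p_2^*\ell\,\cap\,\Gamma_L)\ }\mathrm{CH}_{d-1}(T_L)\longrightarrow\mathrm{CH}_{d-1}(Z_L)=\operatorname{Pic}Z_L .$$

Both maps are $G$-equivariant, since $T$ and $\Gamma$ are defined over $F$. The middle group is the permutation module on the $(d-1)$-dimensional components of $T_L$. Hence the identity of $H^1(G,\operatorname{Pic}Z_L)$ factors through zero. ∎

*Proof of Theorem 1(c).* Let $G$ be the Klein four-group of Section 3, and let $L/F$ be Galois with group $G$. The field $F$ is infinite, because $G$ is not cyclic. Let $Z=X_L/G$, where $G$ acts simultaneously on the markings and on $L$. By Galois descent, $Z$ is a smooth projective $F$-variety with $Z_L\cong X_L$. The Galois group acts on the boundary divisors by permuting the markings, so $H^1(G,\operatorname{Pic}Z_L)\cong\mathbb Z/2$ by (a). By Lemma 4, $Z$ is not retract rational. ∎

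*Proof of Theorem 1(b).* We use the usual twisting argument; compare [DR]. Suppose that a subgroup containing $G$ acts stably linearizably over a field $k$. By restriction, $X\times\mathbb P^e$ is $G$-equivariantly birational to some $\mathbb P(W)$.

Let $G$ permute the variables of $L=k(t_1,\dots,t_n)$, and put $F=L^G$. Extend scalars to $L$ and divide by the diagonal action of $G$. This shows that $Z\times\mathbb P^e_F$ is birational to $\mathbb P\big((W\otimes_kL)^G\big)$, a projective space over $F$. So $Z$ is stably rational, hence retract rational, contradicting the proof of (c). ∎

## 5. All subgroups: proof of Theorem 2

A permutation maps some subset onto its complement exactly when all its cycles have even length, since such a subset must consist of alternate points of each cycle. So if every element of $G$ has a cycle of odd length, Theorem 2 is Proposition 3.

It remains to show that $H^1(G,\operatorname{Pic}X)=0$ if some element of $G$ maps a set $I$ onto $I^c$. In this case $|I|=n/2$, so $I\in\mathcal V$. We reuse two facts from the proof of Proposition 3 that did not depend on its hypothesis: $\operatorname{Pic}Y$ is a permutation module, and $K$ is generated by the vertical $B_J$.

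Let $(c_g)$ be a cocycle with values in $\operatorname{Pic}X$. Since $H^1(G,\operatorname{Pic}Y)=0$, there is $y\in\operatorname{Pic}Y$ with $\pi^*c_g=gy-y$ for all $g\in G$. Pullbacks have degree zero on components of fibres, so

$$y\cdot C_{gJ}=(gy)\cdot C_{gJ}=y\cdot C_J\qquad(g\in G,\ J\in\mathcal V).\tag{4}$$

In particular,

$$\deg y=y\cdot C_I+y\cdot C_{I^c}=2\,y\cdot C_I$$

is even. The invariant class $S_1+\dots+S_n-H$ has degree $2$. After subtracting a multiple of it from $y$, we may assume that $y\in K$.

By (1), we can then write

$$y=\pi^*x+\sum_{J\in\mathcal V}a_JB_J,\qquad\text{with }\min(a_J,a_{J^c})=0\text{ for all }J.$$

By (2) we have $y\cdot C_J=a_J-a_{J^c}$, and hence $a_J=\max(y\cdot C_J,0)$. So (4) shows that $\sum a_JB_J$ is $G$-invariant. Therefore $\pi^*c_g=\pi^*(gx-x)$. Since $\pi^*$ is injective, $(c_g)$ is a coboundary.

Finally, if $G=\langle g\rangle$ is cyclic, its orbits are the cycles of $g$. The two conditions in Theorem 2 then cannot both hold, so $H^1$ vanishes. ∎

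## Sources of ideas

The degree sequence is a standard tool for conic bundles; see for example [CTS]. It is usually used to study the total space, whereas here it is used to study the base. The universal curve and its Kapranov model appear in [HTZ, §2], where they give stable linearizability when there is an orbit of odd size. The observation that no element of the Klein four-group exchanges $B_I$ and $B_{I^c}$ is a geometric counterpart of the residue computation in [FR, §7].
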